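\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\UU}{\mathcal U}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\defeq}{\mathrel{:\equiv}}
\newcommand{\MoensFam}{\mathrm{MoensFam}}
\newcommand{\LexRezk}{\mathrm{LexRezk}}

\begin{document}

\title[A short proof of Moens' Theorem]{A short proof of Moens' Theorem for synthetic fibered \texorpdfstring{$(\infty,1)$}{(infinity,1)}-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Weinberger's higher version of Moens' Theorem: over a lex base, lex fibrations with stable and disjoint internal sums correspond to lex functors out of the base. The proof rests on one lemma, which says that cocartesian transport of a pullback square is again a pullback whenever the result lies over a pullback. One instance shows that the classifying functor is lex. A second identifies the fibers with slices. Streicher's generalized version of the theorem follows as well. We work in Riehl--Shulman's simplicial homotopy type theory.
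\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Moens' Theorem~\cite{Moens} classifies the fibrational analogues of lextensive categories as Artin gluings. Weinberger~\cite[Theorem~5.13]{W} proved it for synthetic $(\infty,1)$-categories, or \emph{Rezk types}, in simplicial homotopy type theory~\cite{RS17}, adapting the account of Streicher~\cite[Section~15]{Str}. We prove the same statement, from the same definitions and in the same type theory, by a shorter argument. No result of~\cite{W} or~\cite{Str} is assumed.

\subsection{Moens families}
Let $B$ be a lex Rezk type with terminal element $z$. A \emph{Moens family} $P:B\to\UU$ is a lex bicartesian family satisfying the Beck--Chevalley condition whose cocartesian arrows are closed under pullback and under taking diagonals. Write $\zeta_b$ for the terminal element of $P\,b$, and $!_b:b\to z$ for the terminal arrow. The theorem says that the assignments
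\begin{align*}
\Phi(P)&\defeq\big(F_P:B\to P\,z\big), & F_P(b)&\defeq(!_b)_!(\zeta_b),\\
\Psi(F:B\to C)&\defeq\gl(F), & \gl(F)(b)&\defeq C/F\,b,
\end{align*}
are inverse equivalences between Moens families over $B$ and lex functors from $B$ to lex Rezk types.

The difficulty is to show that $F_P$ preserves pullbacks and that $P\,b\simeq P\,z/F_P\,b$. We get both from one observation. The arrow between pullbacks induced by a map of cospans factors as
\[ x\times_y w\longrightarrow x\times_{y'}w\longrightarrow x'\times_{y'}w\longrightarrow x'\times_{y'}w'. \]
The first factor is a pullback of the diagonal of $y\to y'$, and the other two are pullbacks of $x\to x'$ and $w\to w'$. In a Moens family, the induced arrow is therefore cocartesian as soon as the three components are.

\subsection{Structure, contributions, and related work}
Section~\ref{sec:syn} states the background we use. Sections~\ref{sec:bicart} and~\ref{sec:bc} prove the routine facts about total types and gluings. The main argument is in Subsection~\ref{ssec:transport}.

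The closest earlier proofs are those of Streicher and Weinberger. Starting from a Moens family, they pass through seven statements, numbered 15.1--15.7 in~\cite{Str} and 5.3, 5.4, 5.7--5.9, 5.11, 5.12 in~\cite{W}. These comprise two lemmas on gap maps, four characterizations each of disjointness and of extensivity, an equivalence of slices, and two results on preservation of pullbacks. The shortest earlier route we know avoids the last three of the seven. It combines Streicher's generalized theorem with the fact that the Beck--Chevalley condition for $\gl(F)$ forces $F$ to preserve pullbacks~\cite[Lemma~13.2]{Str}. That route still derives extensivity through a gap lemma and left cancelation, and then needs a separate argument for lexness.

Here Lemma~\ref{lem:key} does both jobs. We need neither left cancelation of cocartesian arrows nor conservativity of transport, and we never deduce anything from the Beck--Chevalley condition. The equivalence of fibers comes from two projections with contractible fibers, so it requires no round trips of fibered functors. We do not revisit the comparison with Zawadowski's conditions in~\cite{W}, on which Moens' Theorem does not depend.

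\subsection{Further related work}
The ingredients are known, and our contribution is the proof assembled from them. The factorization above is folklore. Its use to obtain closure under finite limits from closure under base change and diagonals belongs to the theory of lex modalities, see Rijke--Shulman--Spitters~\cite{RSS} and Anel--Biedermann--Finster--Joyal~\cite{ABFJ}. That exactness conditions such as extensivity express the lexness of a colimit operation is the viewpoint of Garner--Lack~\cite{GL}. The equivalence of slices in the proof of Corollary~\ref{cor:fibers} is~\cite[Corollary~15.4]{Str}. We prove it by describing one type of squares in two ways, as in the reconstruction of recollements~\cite[Section~A.8]{HA} and the fracture theorem of~\cite{RSS}. A $2$-categorical form of the classical theorem is given by Frey~\cite[Theorem~2.2.12]{Frey}. Our attributions to~\cite{Moens} follow~\cite{W,Frey}.

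\section{Synthetic fibered category theory}\label{sec:syn}

We work in the type theory of~\cite{RS17} with a univalent universe $\UU$. Every function between Rezk types is a functor, and every family of arrows $Fa\to Ga$ is a natural transformation~\cite[Section~6]{RS17}. An adjunction is a family of equivalences $\hom(Lx,y)\simeq\hom(x,Ry)$~\cite[Section~11]{RS17}. We write $A/a\defeq\sum_{x:A}\hom(x,a)$.

\subsection{Pullbacks}
Let $\Lambda\defeq\Lambda^2_2$ be the shape of a cospan, and let $A$ be Rezk. A \emph{cone} over $D:A^\Lambda$ is an arrow $\mu:p\to D$ from a constant diagram, or equivalently a square extending $D$. It is a \emph{pullback} if
\[\mu\circ-:\hom(t,p)\to\hom(t,D)\]
is an equivalence for all $t:A$. We use three facts from~\cite{BM}: this is equivalent to being a terminal cone, the type of pullbacks of $D$ is a proposition, and right adjoints preserve limits. A Rezk type is \emph{lex} if it has pullbacks and a terminal element, and a functor is \emph{lex} if it preserves them.

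Thus a square is a pullback precisely when every $\hom(t,-)$ sends it to a pullback of types. This gives the pasting law and shows that fully faithful functors reflect pullbacks. It also shows that a square with invertible right side is a pullback if and only if its left side is invertible, and likewise for bottom and top. The \emph{gap map} of a square is the arrow from its apex to the pullback of its cospan. The \emph{diagonal} of $g:y\to y'$ is the canonical arrow $\delta_g:y\to y\times_{y'}y$.

\begin{lemma}[Changing one vertex of a cospan]\label{lem:vertex}
Let $x\xrightarrow{f}y\xleftarrow{h}w$ be a cospan in a Rezk type with pullbacks.
\begin{enumerate}
\item For $m:x_0\to x$, the induced arrow $x_0\times_yw\to x\times_yw$ is a pullback of $m$.
\item For $g:y\to y'$, the induced arrow $x\times_yw\to x\times_{y'}w$ is a pullback of $\delta_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
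Part (1) is the pasting law. For (2), pull back $\delta_g$ along $x\times_{y'}w\to y\times_{y'}y$. By the Yoneda lemma~\cite[Theorem~9.1]{RS17}, we may compute the result after applying $\hom(t,-)$, that is, for types and functions. By path induction, the fiber of $\delta_g$ at $(y_1,y_2,p)$ is $\sum_{q:y_1=y_2}(\ap_g\,q=p)$. Hence the pullback is
\[\sum_{a:x}\ \sum_{c:w}\ \sum_{p:gfa=ghc}\ \sum_{q:fa=hc}(\ap_g\,q=p)\ \simeq\ \sum_{a:x}\ \sum_{c:w}(fa=hc),\]
with projection $(a,c,q)\mapsto(a,c,\ap_g\,q)$. This is the induced arrow.
\end{proof}

\subsection{Cocartesian families}
Let $P:B\to\UU$ be an isoinner family over a Rezk type, so that its fibers and its total type $E\defeq\sum_{b:B}P\,b$ are Rezk~\cite[Section~4]{BW}. Write $\pi:E\to B$ for the projection, and $\hom_u(d,e)$ for the type of arrows over $u:a\to b$ from $d:P\,a$ to $e:P\,b$.

An arrow $f:\hom_u(d,e)$ is \emph{vertical} if $u$ is invertible. It is \emph{cocartesian} if
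\[-\circ f:\hom_v(e,e')\to\hom_{vu}(d,e')\]
is an equivalence for all $v:b\to b'$ and $e':P\,b'$. The family is \emph{cocartesian} if all $u$ and $d$ admit a cocartesian lift $d\to u_!d$. Cartesian arrows $u^*e\to e$ and cartesian families are defined dually. We use the following results of Buchholtz--Weinberger~\cite[Sections~5.1 and~5.2]{BW}, and the duals of the first three.

\begin{itemize}
\item[(C1)] Isomorphisms are cocartesian, and vertical cocartesian arrows are invertible. If $f$ is cocartesian, then $g$ is cocartesian if and only if $gf$ is.
\item[(C2)] In a cocartesian family, the type of cocartesian lifts of $u$ at $d$ is contractible. Precomposition with the lift gives $\hom_{P\,b}(u_!d,e)\simeq\hom_u(d,e)$.
\item[(C3)] If $\pi$ is cocartesian, so are its pullbacks along functors and the map $E^\Lambda\to B^\Lambda$, with lifts computed pointwise in $E$.
\item[(C4)] For a Rezk type $C$, the family $c\mapsto C/c$ is cocartesian. The lift of $u$ at $k$ is the square from $k$ to $uk$ with an identity on top. If $C$ has pullbacks, this family is also cartesian, and its cartesian lifts are the pullback squares.
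\end{itemize}

For $y:E$, let $V(y)$ be the type of vertical arrows with codomain $y$.

\begin{lemma}[Vertical arrows]\label{lem:vert}
Let $P$ be a cocartesian family.
\begin{enumerate}
\item For $e:P\,b$ we have $V(b,e)\simeq P\,b/e$.
\item For each arrow $m$ of $E$, the type of factorizations $kh=m$ with $h$ cocartesian and $k$ vertical is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $V(b,e)\simeq\sum_{a:B}\sum_{u:a\cong b}\sum_{d:P\,a}\hom_u(d,e)$, and $\sum_{a:B}(a\cong b)$ is contractible because $B$ is Rezk. This gives (1).

For (2), let $m:\hom_u(d,e)$. By (1), we may take $k$ to lie in the fiber of $e$. The base component of $kh=m$ is then a path $\pi h=u$, which we contract together with $\pi h$. What remains is a cocartesian lift $h$ of $u$ at $d$, and an element of the fiber of $-\circ h$ at $m$. Both range over contractible types by (C2).
\end{proof}

\section{Bicartesian families}\label{sec:bicart}

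From now on $B$ is a lex Rezk type with terminal element $z$.

\subsection{Lex bicartesian families}
A family is \emph{bicartesian} if it is cartesian and cocartesian. It is \emph{lex} if its fibers and the functors $u^*$ are lex. For a bicartesian family the condition on $u^*$ is automatic, since $u_!\dashv u^*$ by (C2) and its dual.

\begin{lemma}[Pullbacks in the total type, cf.~{\cite[Section~8]{Str}}]\label{lem:total}
If $P:B\to\UU$ is lex bicartesian, then $E$ has pullbacks and $\pi$ preserves them.
\end{lemma}

\begin{proof}
Given $D:E^\Lambda$, let $\lambda:p\to\pi D$ be the pullback in $B$, and let $\chi:D'\to D$ be its cartesian lift (C3). Then $D'$ is a cospan in $P\,p$, where it has a pullback $\mu:\ell\to D'$. The cone $\chi\mu$ lies over $\lambda$, so it suffices to show that it is a pullback.

For $t:P\,a$, the map $\hom_E(t,\ell)\to\hom(t,D)$ lies over the equivalence $\hom(a,p)\to\hom(a,\pi D)$. On the fibers at $s:a\to p$ it is
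\[\hom_s(t,\ell)\xrightarrow{\ \mu\circ-\ }\hom_s(t,D')\xrightarrow{\ \chi\circ-\ }\hom_{\lambda s}(t,D).\]
By (C2) and (C3), the first map is identified with $\hom(s_!t,\ell)\to\hom(s_!t,D')$ computed in $P\,p$, which is an equivalence. The second is an equivalence because $\chi$ is cartesian.
\end{proof}

\subsection{The Artin gluing}
Let $C$ be a lex Rezk type and $F:B\to C$ any functor. Its \emph{gluing} is the family $\gl(F)(b)\defeq C/F\,b$. The total type $C\downarrow F$ consists of triples $(b,c,k:c\to F\,b)$. It has projections $\pi$ to $B$ and $\partial_0$ to $C$.

\begin{lemma}[Pullbacks in the gluing]\label{lem:comma}
Let $D$ be a cospan in $C\downarrow F$ such that $F$ preserves the pullback of $\pi D$. Then $D$ has a pullback, which is preserved by $\pi$ and $\partial_0$.
\end{lemma}

\begin{proof}
Write $D=(Y,X,\kappa:X\to FY)$, and take pullbacks $\lambda:b\to Y$ and $\mu:c\to X$. As $F\lambda$ is a pullback, there is $k:c\to F\,b$ with $F\lambda\circ k=\kappa\circ\mu$. These data form a cone from $(b,c,k)$ to $D$. On arrows out of $(b',c',k')$, composition with this cone is the map
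\[\hom(b',b)\times_{\hom(c',Fb)}\hom(c',c)\longrightarrow\hom(b',Y)\times_{\hom(c',FY)}\hom(c',X)\]
induced by composition with $\lambda$, $F\lambda$ and $\mu$. All three of these are equivalences.
\end{proof}

\begin{proposition}[Lifts in the gluing]\label{prop:gl}
The family $\gl(F)$ is lex bicartesian. Its cartesian arrows are pullback squares in $C$. An arrow is cocartesian if and only if $\partial_0$ inverts it.
\end{proposition}

\begin{proof}
By (C3), the family is bicartesian with the lifts described in (C4). Any arrow $f$ factors as such a cocartesian lift followed by an arrow $m$ of a slice, and $\partial_0m=\partial_0f$. By (C1), $f$ is cocartesian exactly when $m$ is invertible, that is, when $\partial_0m$ is. Each slice $C/c$ has the terminal element $\id_c$~\cite[Lemma~9.8, dualized]{RS17}. It has pullbacks by Lemma~\ref{lem:comma} applied to $c:\mathbf 1\to C$.
\end{proof}

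\section{Beck--Chevalley families}\label{sec:bc}

\begin{definition}[Beck--Chevalley condition, {\cite[Definition~4.1]{W}}]
A bicartesian family satisfies the \emph{Beck--Chevalley condition}, or \emph{has internal sums}, if the following holds for every square
\begin{equation}\label{eq:square}
\begin{tikzcd}
x \ar[r,"h"] \ar[d,"f"'] & x' \ar[d,"k"]\\
y \ar[r,"g"'] & y'
\end{tikzcd}
\end{equation}
in $E$ over a pullback in $B$: if $f,k$ are cartesian and $g$ is cocartesian, then $h$ is cocartesian.
\end{definition}

\begin{proposition}[Internal sums in the gluing, cf.~{\cite[Lemma~13.2]{Str}}]\label{prop:gl-bc}
If $F:B\to C$ is lex, then $\gl(F)$ has internal sums.
\end{proposition}

\begin{proof}
A square $T$ as in the definition gives a cube $\partial_0T\to F\pi T$ in $C$. The face $F\pi T$ is a pullback, and so are the faces given by $f$ and $k$. By pasting, $\partial_0T$ is a pullback. Since $\partial_0g$ is invertible, so is $\partial_0h$.
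\end{proof}

\section{Moens families}

\subsection{Stable and disjoint sums}

\begin{definition}[Moens family, {\cite[Definitions~5.1 and~5.2]{W}}]
A lex bicartesian family with internal sums is a \emph{Moens family} if, for every cocartesian arrow $g$ of $E$,
\begin{enumerate}
\item every pullback of $g$ is cocartesian (\emph{stability}), and
\item the diagonal $\delta_g$ is cocartesian (\emph{disjointness}).
\end{enumerate}
\end{definition}

\begin{proposition}[Gluings are Moens]\label{prop:gl-moens}
If $F:B\to C$ is lex, then $\gl(F)$ is a Moens family.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:gl} and~\ref{prop:gl-bc}, only stability and disjointness remain. The cocartesian arrows are those inverted by $\partial_0$, which preserves pullbacks by Lemma~\ref{lem:comma}. Pullbacks and diagonals of isomorphisms are isomorphisms.
\end{proof}

\subsection{Transport of pullbacks}\label{ssec:transport}

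The next lemma is the only place where we use disjointness.

\begin{lemma}[Transport of pullbacks]\label{lem:key}
Let $P$ be a Moens family, and let $\alpha:S\to T$ be a transformation of squares in $E$ with cocartesian components. If $S$ and $\pi T$ are pullbacks, then so is $T$.
\end{lemma}

\begin{proof}
Let $x\to y\leftarrow w$ and $x'\to y'\leftarrow w'$ be the cospans of $S$ and $T$. Factor the restriction of $\alpha$ to these by moving one vertex at a time:\footnote{Explicitly, view $\Lambda$ as $\{(s,t)\mid s\equiv1\vee t\equiv1\}\subseteq\Delta^1\times\Delta^1$. The four cospans are $(s,t)\mapsto\alpha(r)(s,t)$, where $r$ runs through $0\le\min(s,t)\le s\le1$.}
\[(x\to y\leftarrow w)\Rightarrow(x\to y'\leftarrow w)\Rightarrow(x'\to y'\leftarrow w)\Rightarrow(x'\to y'\leftarrow w').\]
By Lemma~\ref{lem:vertex}, the induced arrows
\[x\times_yw\longrightarrow x\times_{y'}w\longrightarrow x'\times_{y'}w\longrightarrow x'\times_{y'}w'\]
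are pullbacks of $\delta_{\alpha_y}$, $\alpha_x$ and $\alpha_w$. They are cocartesian by disjointness and stability.

Their composite is $\gamma\circ\alpha_0$, where $\alpha_0$ is the component of $\alpha$ at the apex and $\gamma$ is the gap map of $T$. So $\gamma$ is cocartesian by (C1). By Lemma~\ref{lem:total}, $\pi\gamma$ is the gap map of the pullback $\pi T$, so $\gamma$ is also vertical. Hence $\gamma$ is invertible.
\end{proof}

For a lex bicartesian family $P$, let $\iota:P\,z\to E$ be the inclusion and put $\zeta(b)\defeq(b,\zeta_b)$. The cocartesian lifts that define $F_P(b)\defeq(!_b)_!(\zeta_b)$ form a transformation
\[\nu:\zeta\to\iota F_P.\]
We apply the lemma first to $\nu$, and then to a degenerate cube.

\begin{corollary}[Lexness of the classifying functor]\label{cor:lex}
If $P$ is a Moens family, then $F_P:B\to P\,z$ is lex.
\end{corollary}

\begin{proof}
The arrow $\nu_z$ is vertical and cocartesian, so $F_P\,z\cong\zeta_z$ is terminal.

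Each type $\hom_u(d,\zeta_b)\simeq\hom(u_!d,\zeta_b)$ is contractible, so $\pi\dashv\zeta$. For a pullback square $R$ in $B$, the square $\zeta R$ is therefore a pullback. The square $\iota F_PR$ lies over the constant square at $z$, which is a pullback. By Lemma~\ref{lem:key} applied to $\nu R$, the square $\iota F_PR$ is a pullback. Since $\hom(z,z)$ is contractible, $\iota$ is fully faithful, and so $F_PR$ is a pullback in $P\,z$.
\end{proof}

\begin{corollary}[Fibers as slices]\label{cor:fibers}
If $P$ is a Moens family, then $P\,b\simeq P\,z/F_P\,b$ for all $b:B$.
\end{corollary}

\begin{proof}
Fix a cocartesian arrow $g:y\to y'$. For a square $T$ as in~\eqref{eq:square}, with bottom $g$ and with $k$ vertical, we claim that
\begin{equation}\label{eq:ext}
T\text{ is a pullback}\iff f\text{ is vertical and }h\text{ is cocartesian.}
\end{equation}
If $T$ is a pullback, then $f$ is vertical by Lemma~\ref{lem:total}, and $h$ is cocartesian by stability. For the converse, let $S$ be the pullback square with left and right sides $f$ and with identities as top and bottom. The formula $\alpha(r)(s,t)\defeq T(\min(r,s),t)$, where $s$ is the horizontal coordinate, defines a transformation $S\to T$ with components $\id_x,\id_y,h,g$. The square $\pi T$ is a pullback because $\pi f$ and $\pi k$ are invertible. So $T$ is a pullback by Lemma~\ref{lem:key}.

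Let $Q$ be the type of such squares that satisfy the two equivalent propositions in~\eqref{eq:ext}. Taking left and right sides gives maps
\[V(y)\longleftarrow Q\longrightarrow V(y').\]
The fiber at $f$ is the type of cocartesian--vertical factorizations of $gf$, which is contractible by Lemma~\ref{lem:vert}(2). The fiber at $k$ is the type of pullbacks of $(g,k)$, which is an inhabited proposition. Hence $V(y)\simeq V(y')$. Taking $g\defeq\nu_b$ and using Lemma~\ref{lem:vert}(1), we get
\[P\,b\ \simeq\ P\,b/\zeta_b\ \simeq\ V(\zeta\,b)\ \simeq\ V(\iota F_P\,b)\ \simeq\ P\,z/F_P\,b.\qedhere\]
\end{proof}

\subsection{Moens' Theorem}

By uniqueness of lifts and limits, being a Moens family, a lex Rezk type, or a lex functor is a proposition. Write $\MoensFam(B)$, $\LexRezk$ and $B\to^{\mathrm{lex}}C$ for the corresponding subtypes of $B\to\UU$, $\UU$ and $B\to C$.

\begin{theorem}[Moens' Theorem, {\cite[Theorem~5.13]{W}}]\label{thm:moens}
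For every small lex Rezk type $B$, the maps $\Phi(P)\defeq(P\,z,F_P)$ and $\Psi(C,F)\defeq\gl(F)$ are inverse equivalences
\[\MoensFam(B)\ \simeq\ \sum_{C:\LexRezk}(B\to^{\mathrm{lex}}C).\]
\end{theorem}

\begin{proof}
The maps are well-typed by Corollary~\ref{cor:lex} and Proposition~\ref{prop:gl-moens}. Corollary~\ref{cor:fibers} gives a term of $\prod_{b:B}\big(P\,b\simeq\gl(F_P)\,b\big)$. By univalence and function extensionality, $\Psi\Phi(P)=P$.

Conversely, let $F:B\to C$ be lex. In $\gl(F)$ we have $\zeta_b=(F\,b,\id_{F\,b})$. By (C4), the functor $F_{\gl(F)}:B\to C/F\,z$ sends $b$ to $(F\,b,F(!_b))$. Since $F\,z$ is terminal, $\partial_0:C/F\,z\to C$ is an equivalence, and $\partial_0\circ F_{\gl(F)}=F$. By univalence, $\Phi\Psi(C,F)=(C,F)$.
\end{proof}

\subsection{Generalized Moens families}

\begin{definition}[Generalized Moens family, {\cite[Definition~5.14]{W}}]
A lex bicartesian family is \emph{generalized Moens} if
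\begin{enumerate}
\item pullbacks of cocartesian arrows along vertical arrows are cocartesian, and
\item every square~\eqref{eq:square} with $f,k$ vertical and $g,h$ cocartesian is a pullback.
\end{enumerate}
\end{definition}

\begin{theorem}[Generalized Moens' Theorem, {\cite[Section~15]{Str}, \cite[Theorem~5.16]{W}}]
For every small lex Rezk type $B$, the maps $\Phi$ and $\Psi$ extend to inverse equivalences between the type of generalized Moens families $B\to\UU$ and the type of functors from $B$ to small lex Rezk types that preserve the terminal element.
\end{theorem}

\begin{proof}
Let $P$ be generalized Moens. Then $F_P$ preserves the terminal element, by the first sentence of the proof of Corollary~\ref{cor:lex}. Conditions (1) and (2), together with Lemma~\ref{lem:total}, give~\eqref{eq:ext}. So the conclusion of Corollary~\ref{cor:fibers} holds for $P$.

Next, let $F:B\to C$ be any functor to a lex Rezk type, and let $(g,k)$ be a cospan in $C\downarrow F$ with $g$ cocartesian and $k$ vertical. Every functor preserves pullbacks along isomorphisms, so by Lemma~\ref{lem:comma} both $\partial_0$ and $\pi$ preserve the pullback of $(g,k)$. Its top side is therefore cocartesian, which proves (1), and its left side is vertical. It follows that the gap map of a square as in (2) is inverted by $\partial_0$ and by $\pi$. Being cocartesian and vertical, it is invertible. Thus $\gl(F)$ is generalized Moens.

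The two identifications in the proof of Theorem~\ref{thm:moens} used only the conclusion of Corollary~\ref{cor:fibers} and the terminality of $F\,z$, so they apply unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFJ} M.~Anel, G.~Biedermann, E.~Finster, and A.~Joyal, \emph{Left-exact localizations of $\infty$-topoi I: Higher sheaves}, arXiv:2101.02791.

\bibitem{BM} C.~Bardomiano Mart\'inez, \emph{Limits and colimits of synthetic $\infty$-categories}, arXiv:2202.12386.

\bibitem{BW} U.~Buchholtz and J.~Weinberger, \emph{Synthetic fibered $(\infty,1)$-category theory}, Higher Structures \textbf{7} (2023), arXiv:2105.01724.

\bibitem{Frey} J.~Frey, \emph{A fibrational study of realizability toposes}, PhD thesis, arXiv:1403.3672.

\bibitem{GL} R.~Garner and S.~Lack, \emph{Lex colimits}, J.~Pure Appl.\ Algebra \textbf{216} (2012), arXiv:1107.0778.

\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

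\bibitem{Moens} J.-L.~Moens, \emph{Caract\'erisation des topos de faisceaux sur un site interne \`a un topos}, PhD thesis, Universit\'e catholique de Louvain, 1982.

\bibitem{RS17} E.~Riehl and M.~Shulman, \emph{A type theory for synthetic $\infty$-categories}, Higher Structures \textbf{1} (2017), arXiv:1705.07442.

\bibitem{RSS} E.~Rijke, M.~Shulman, and B.~Spitters, \emph{Modalities in homotopy type theory}, Log.\ Methods Comput.\ Sci.\ \textbf{16} (2020), no.~1, Paper No.~2.

\bibitem{Str} T.~Streicher, \emph{Fibered categories \`a la Jean B\'enabou}, arXiv:1801.02927.

\bibitem{W} J.~Weinberger, \emph{Internal sums for synthetic fibered $(\infty,1)$-categories}, arXiv:2205.00386.

\end{thebibliography}

\end{document}
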